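\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
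\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bXi}{\bm{\Xi}}
\newcommand{\blambda}{\bm{\lambda}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pca}{\mathrm{pca}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\toW}{\overset{W_2}{\longrightarrow}}
\newcommand{\kr}[1]{[\![#1]\!]}

\title{Approximate Message Passing with spectral initialization for
orthogonally invariant ensembles: A short proof of state evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zhong, Wang, and Fan on the state
evolution of Approximate Message Passing (AMP) in spiked models with orthogonally
invariant noise, with multivariate non-linearities and a spectral
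initialization. The sample eigenvectors are treated as an AMP iterate that
depends linearly on itself. This adds one diagonal block to the Jacobian matrix
of the algorithm. In the eigenbasis of the noise, all iterates then solve a
single linear system, and the debiasing coefficients and state evolution follow
from two scalar identities for the $R$-transform.

The proof uses no auxiliary algorithm, no combinatorics of free cumulants, and no
perturbation argument. It covers both the symmetric and the rectangular model,
and it applies to all super-critical signals, without the original condition of
large signal strength.
\end{abstract}

\section{Introduction}

Approximate Message Passing (AMP) algorithms \cite{DMM09} alternate between
multiplication by a random matrix and a row-wise non-linearity. A debiasing term
makes their iterates asymptotically Gaussian, with parameters given by a
recursion called state evolution \cite{Bol14,BM11}. For orthogonally invariant
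matrices there are two main families of such algorithms. Orthogonal AMP and
Vector AMP \cite{MP17,RSF19,Tak20} use trace-free matrices and divergence-free
non-linearities. The algorithms of \cite{OCW16,Fan22} allow general
non-linearities, and debias using the free cumulants of the noise spectrum.

In principal components analysis, AMP is usually started from sample
eigenvectors, which depend on the noise. This initialization was analyzed for
Gaussian noise in \cite{MoV21}, and for orthogonally invariant noise with a
rank-one signal and non-negative free cumulants in \cite{MV21pca}. Zhong, Wang,
and Fan \cite{ZWF} allowed signals of any fixed rank, arbitrary compactly
supported noise spectra, and multivariate non-linearities of all previous
iterates, provided that the signals are sufficiently strong.

The proof in \cite{ZWF} has four stages. It extends to matrix iterates the
analysis of \cite{Fan22} for an independent initialization, which rests on
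combinatorial identities for ``partial moments''. It removes a non-degeneracy
condition by perturbing the algorithm. Following \cite{MV21glm}, it prepends
$\tau$ linear AMP steps, and shows by a contraction argument that they approach
the sample eigenvectors. Finally, it passes to the limit $\tau\to\infty$ in the
iterates, debiasing coefficients, and covariances.

\subsection{Contributions}

We replace these stages by one induction on the iterates of the given algorithm.
It rests on two observations.
\begin{enumerate}
\item The eigenvector equation is itself an AMP equation, in which the iterate
$\bU_0$ is a linear function of the iterate $\bF_0$ that it produces. We record
this by placing the inverse signal strengths in the first diagonal block of the
Jacobian matrix. The debiasing coefficients are then the $R$-transform of this
matrix, and the covariance is given by the divided difference of the
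$R$-transform. The special coefficients that \cite{ZWF} attaches to the
initialization are obtained by expanding these two expressions.
\item In the eigenbasis of the noise, the AMP equations up to any time form a
linear system of fixed size for each eigenvalue. We solve it by inverting one
matrix. The solution has the required mean and covariance by two scalar
identities (Lemma \ref{lem:sym}), each of which takes a few lines to prove.
\end{enumerate}
The result is Theorem \ref{thm:sym}. By Proposition \ref{prop:sym}, it contains
the main theorem of \cite{ZWF}, their Theorem 3.3. It also confirms the
suggestion made there that the condition of large signal strength is
unnecessary. The rectangular analogue, their Theorem B.3, is treated in
Appendix \ref{app:rec}. Beyond textbook facts, we use only the limits of outlying
eigenvalues and eigenvectors from \cite{BGN11,BGN12}, which are needed already to
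define the state evolution. No state evolution theorem is assumed.

Several ingredients come from earlier work, of which the closest are
\cite{LM24} and \cite{CLM25}. Liu and Ma \cite{LM24} rederive the algorithm of
\cite{Fan22}, for vector iterates and an independent initialization. They split
each iterate into a linear part and an orthogonal residual, an idea of
\cite{DSL24} that we also use. They then unfold the recursion into polynomials of
the noise matrix and invoke the state evolution of Orthogonal AMP. Our function
$p$ in \eqref{eq:pq} is the generating function of their polynomials. These are
the free Appell polynomials \cite{Ans04}, whose generating function is also used
in \cite{CO26}. A diagrammatic proof of the result of \cite{Fan22} is given in
\cite{GJKP26}. Chen, Liu, and Ma \cite{CLM25} express sample singular vectors
through the resolvent of the noise, and so analyze a spectrally initialized
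Orthogonal AMP algorithm, in the rank-one rectangular model, with no auxiliary
phase or large-signal condition. The case $t=0$ of our induction is such a
resolvent formula. The link between eigenvectors and linear AMP also underlies
\cite{MV21pca,ZWF,ZJVM26}. To our knowledge, the closed forms
\eqref{eq:b} and \eqref{eq:Sigma} for a spectral initialization, and the resulting
proof of the theorem of \cite{ZWF}, are new.

\paragraph{Notational conventions.}
Limits are almost sure, as $n\to\infty$. Bold matrices other than
$\bX,\bW,\bO,\bQ,\bH,\bm\Lambda$ have a fixed number of columns. We write
$\bA\approx\bA'$ if $\|\bA-\bA'\|_{\mathrm F}/\sqrt n\to0$, and $\bA\toW A$ if the
empirical law of the rows of $\bA$ converges in Wasserstein-2 to the law of the
random column vector $A$. Concatenations are written
$\bU_{0:t}=(\bU_0,\ldots,\bU_t)$, and $U_{0:t}$ is the corresponding stacked
vector. The $K\times K$ blocks of a matrix $M$ are $M[r,s]$, indexed from $0$. For
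$\bx,\by\in\RR^d$ we set $\langle\bx,\by\rangle=\bx^\top\by/d$.

\section{Adaptive multiplication by Haar matrices}\label{sec:haar}

We first state the probabilistic tool of the paper. Let $\bO$ be a
Haar-distributed orthogonal matrix. In the rectangular model there is a second
one, $\bQ$. Their dimensions are proportional to $n$. Let $\cF=\cF^{(n)}$ be a
$\sigma$-field such that $\bO$, $\bQ$, and $\cF$ are independent.

\begin{definition}\label{def:adm}
Consider a list of fixed length of products $\by_j=\bH_j\bx_j$, where each $\bH_j$
is a specified one of the symbols $\bO,\bO^\top,\bQ,\bQ^\top$. The list is
\emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $\bx_j\approx h_j(\by_1,\ldots,\by_{j-1})$ for an $\cF$-measurable random map
$h_j$ whose Lipschitz constant is bounded uniformly in $n$;
\item $\langle\bx_i,\bx_j\rangle$ converges to a constant whenever $\bH_i=\bH_j$;
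\item $\langle\by_i,\bx_j\rangle\to0$ whenever $i<j$ and $\bH_i=\bH_j^\top$.
\end{enumerate}
We call $\bx_j$ an input and $\by_j$ an output of $\bH_j$. A product with a matrix
input is listed column by column.
\end{definition}

\begin{lemma}\label{lem:haar}
In an admissible list, let $\bY_{\bH}$ be the matrix of outputs of the symbol $\bH$,
and let $C_{\bH}$ be the matrix of limiting inner products of its inputs. On an
extension of the probability space, there are matrices $\bG_{\bH}\approx\bY_{\bH}$
with i.i.d.\ $\cN(0,C_{\bH})$ rows, independent of each other and of $\cF$.
\end{lemma}

The matrices $C_{\bH}$ may be singular. Because (A1) is only approximate, an input
may depend on all of $\bO$, as a sample eigenvector does. The lemma is a form of
the conditioning argument of \cite{RSF19,Tak20}, arranged as a Gaussian coupling
in the manner of \cite{Lu21,Ree25}. We prove it in Appendix \ref{app:haar}.

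\section{Spectral initialization for the symmetric spiked model}\label{sec:sym}

Fix $K\le K'$ and consider
\begin{equation}\label{eq:model}
\bX=\frac1n\bU_*S'\bU_*^\top+\bW\in\RR^{n\times n},\qquad
\bW=\bO^\top\diag(\blambda)\bO,
\end{equation}
where $S'=\diag(\theta_1,\ldots,\theta_{K'})$ and $\bU_*\in\RR^{n\times K'}$
satisfies $\bU_*^\top\bU_*=n\,\Id$. The $\theta_k$ are unsorted and may have either
sign. The first $K$ of them are used for the initialization, and we set
$S=\diag(\theta_1,\ldots,\theta_K)$.

\begin{assumption}\label{as:model}
\begin{enumerate}[label=(\alph*)]
\item $\bO$ is Haar-distributed and independent of $(\blambda,\bU_*)$, and
$\bU_*\toW U_*$.
\item The empirical law of $\blambda$ converges weakly to that of a compactly
supported variable $\Lambda$. The extreme entries of $\blambda$ converge to the
endpoints $\lambda_-\le\lambda_+$ of its support.
\item The values $\theta_1,\ldots,\theta_{K'}$ are fixed, distinct, and non-zero.
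Let $G(\zeta)=\EE[(\zeta-\Lambda)^{-1}]$ for $\zeta\notin[\lambda_-,\lambda_+]$, with
one-sided limits $G(\lambda_\pm)$. Each $\theta_k$ with $k\le K$ is
\emph{super-critical}, meaning that $G(\lambda_-)<1/\theta_k<G(\lambda_+)$.
\end{enumerate}
\end{assumption}

\subsection{Preliminaries on sample eigenvectors and the $R$-transform}
\label{sec:prelim}

\paragraph{Sample eigenvectors.}
Match the positive $\theta_k$ in order with the largest eigenvalues of $\bX$, and
the negative ones with the smallest. Let $\lambda_k(\bX)$ be the eigenvalue
matched with $\theta_k$. Let the columns of $\bF_\pca\in\RR^{n\times K}$ be the
eigenvectors for $k\le K$, with $\bF_\pca^\top\bF_\pca=n\,\Id$ and with non-negative
diagonal entries in $\bF_\pca^\top\bU_*$.

\begin{theorem}[{\cite[Theorems 2.1 and 2.2]{BGN11}}]\label{thm:bgn}
Under Assumption \ref{as:model}, for $k\le K$,
\[
\lambda_k(\bX)\to\lambda_{\pca,k}=G^{-1}(1/\theta_k),\qquad
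n^{-1}\bF_\pca^\top\bU_*\to\mu_\pca,
\]
where $\mu_\pca\in\RR^{K\times K'}$ has diagonal entries
$\mu_{\pca,k}=(-\theta_k^2G'(\lambda_{\pca,k}))^{-1/2}$ and all other entries $0$.
\end{theorem}

\paragraph{$R$-transform.}
The function $R(z)=G^{-1}(z)-1/z$ extends to a real-analytic function on
$(G(\lambda_-),G(\lambda_+))$. Near $0$ it equals $\sum_{j\ge0}\kappa_{j+1}z^j$, where
$\kappa_j$ are the free cumulants of $\Lambda$ \cite{MS17}. Note that
\begin{equation}\label{eq:outlier}
\lambda_{\pca,k}=\theta_k+R(1/\theta_k).
\end{equation}
Let $\cU\subset\mathbb C$ be a union of small disjoint discs, centered at
$0,1/\theta_1,\ldots,1/\theta_K$, to which $R$ extends holomorphically. For $f$
holomorphic on $\cU$, the divided difference
\[
\nabla f(z,w)=\frac{f(z)-f(w)}{z-w},\qquad \nabla f(z,z)=f'(z),
\]
is holomorphic on $\cU^2$.

\paragraph{Matrix functions.}
Let $A$ be a matrix whose eigenvalues are among the centers of these discs. Then
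$f(A)$ is defined by Cauchy's formula. Likewise, for $h$ holomorphic on $\cU^2$, set
\[
h_A[M]=\frac1{(2\pi i)^2}\oint\!\!\oint h(z,w)\,(z-A)^{-1}M(w-A^\top)^{-1}\,dz\,dw .
\]
This is the holomorphic functional calculus of the commuting maps $M\mapsto AM$ and
$M\mapsto MA^\top$. We use its standard properties. It is linear in $h$, and
$(hh')_A[M]=h_A[h'_A[M]]$. If $h=f(z)g(w)$, then $h_A[M]=f(A)Mg(A)^\top$. A power
series for $h$ that converges on a polydisc containing all pairs of eigenvalues
may be substituted term by term. Finally, if $AL=LA'$, then
\begin{equation}\label{eq:intertwine}
f(A)L=Lf(A'),\qquad h_A[LML^\top]=L\,h_{A'}[M]\,L^\top.
\end{equation}

\subsection{AMP algorithm}

The algorithm starts from $\bF_0=\bF_\pca$ and $\bU_0=\bF_\pca S^{-1}$. Given
functions $u_t:\RR^{tK}\to\RR^K$, applied row-wise, it computes for $t\ge1$
\begin{equation}\label{eq:amp}
\bU_t=u_t(\bF_0,\ldots,\bF_{t-1}),\qquad
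\bF_t=\bX\bU_t-\sum_{s=0}^t\bU_sb_{ts}^\top.
\end{equation}

\paragraph{Debiasing coefficients.}
Let $\partial_su_r$ be the Jacobian of $u_r$ in its argument $F_s$. Let $\phi_t$ be
the strictly block-lower-triangular matrix whose block $[r,s]$, for
$0\le s<r\le t$, is the average of $\partial_su_r$ over the rows of $\bF_{0:r-1}$.
Set
\begin{equation}\label{eq:b}
\phi_t^\circ=\phi_t+\diag(S^{-1},0,\ldots,0),\qquad b_{ts}=R(\phi_t^\circ)[t,s].
\end{equation}
The added block is the Jacobian of $\bU_0$ with respect to $\bF_0$. The eigenvalues
of $\phi_t^\circ$ are among $0,1/\theta_1,\ldots,1/\theta_K$, so $R(\phi_t^\circ)$ is
well defined.

\paragraph{State evolution.}
Set $\mu_0=\mu_\pca$ and $\Sigma_0=\Id-\mu_0\mu_0^\top$. Given $\mu_0,\ldots,\mu_{t-1}$
and $\Sigma_{t-1}$, let $Z_{0:t-1}\sim\cN(0,\Sigma_{t-1})$ be independent of $U_*$, and
define
\begin{equation}\label{eq:law}
F_s=\mu_sU_*+Z_s\ \ (s<t),\qquad U_0=S^{-1}F_0,\qquad
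U_s=u_s(F_0,\ldots,F_{s-1})\ \ (1\le s\le t).
\end{equation}
Define $\Phi_t$ and $\Phi_t^\circ$ like $\phi_t$ and $\phi_t^\circ$, with expectations
under this law in place of row averages. Then set
\begin{equation}\label{eq:Sigma}
\mu_t=\EE[U_tU_*^\top]S',\qquad \Delta_t=\EE[U_{0:t}U_{0:t}^\top],\qquad
\Sigma_t=(\nabla R)_{\Phi_t^\circ}[\Delta_t].
\end{equation}

\begin{assumption}\label{as:u}
Each $u_t$ is Lipschitz. Under the law \eqref{eq:law}, $F_{0:t-1}$ is almost surely
a continuity point of each $\partial_su_t$.
\end{assumption}

Here $\partial_su_t$ is the bounded Borel function, equal Lebesgue-a.e.\ to the
Jacobian, that the algorithm evaluates. In \cite{ZWF} this continuity is required
also under all nearby values of the state evolution parameters.

\begin{theorem}\label{thm:sym}
Suppose Assumptions \ref{as:model} and \ref{as:u} hold. Then each $\Sigma_t$ is
positive semidefinite and has $\Sigma_{t-1}$ as its upper-left submatrix. For every
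$T\ge1$, almost surely,
\[
(\bU_*,\bU_0,\ldots,\bU_{T+1},\bF_0,\ldots,\bF_T)\toW
(U_*,U_0,\ldots,U_{T+1},F_0,\ldots,F_T).
\]
\end{theorem}

In \cite{ZWF} the algorithm and its state evolution are written as series, under
the further condition that for some $\iota\in(0,1)$ and each $k\le K$,
\begin{equation}\label{eq:large}
\frac{\max(|\lambda_+|,|\lambda_-|)}{|\theta_k|}
+\sum_{j\ge1}\frac{|\kappa_j|}{|\theta_k|^j\iota^{j-1}}<1 .
\end{equation}
These series are the expansions of \eqref{eq:b} and \eqref{eq:Sigma}.

\begin{proposition}\label{prop:sym}
Suppose also that \eqref{eq:large} holds. Let
$\tilde\kappa_s=\sum_{j\ge0}\kappa_{s+j}S^{-j}$ and
$\hat\kappa_s=\sum_{j\ge0}(j+1)\kappa_{s+j}S^{-j}$. For $r,s\ge1$, let
$\Delta_t^{(j)}$ have the blocks
\[
\hat\kappa_{j+2}\Delta_t[0,0],\qquad \tilde\kappa_{j+2}\Delta_t[0,s],\qquad
\Delta_t[r,0]\tilde\kappa_{j+2},\qquad \kappa_{j+2}\Delta_t[r,s]
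\]
in the respective positions. Then for $1\le s\le t$,
\[
b_{t0}=\sum_{j\ge0}\phi_t^j[t,0]\,\tilde\kappa_{j+1},\qquad
b_{ts}=\sum_{j\ge0}\kappa_{j+1}\phi_t^j[t,s],\qquad
\Sigma_t=\sum_{i,j\ge0}\Phi_t^i\,\Delta_t^{(i+j)}(\Phi_t^\top)^j .
\]
These are the definitions in \cite{ZWF}, so \cite[Theorem 3.3]{ZWF} is the case of
Theorem \ref{thm:sym} in which \eqref{eq:large} holds.
\end{proposition}

\begin{remark}
The proof uses only the limits of the coefficients $b_{ts}$, so they may be
replaced by consistent estimates. It also gives the state evolution for an
independent initialization \cite[Theorem 2.3]{ZWF}. For this, take $\bX=\bW$ and
$\mu_t=0$, omit the block $S^{-1}$, and let the initialization and the side
information play the role of $\bU_*$.
\end{remark}

\subsection{Proof idea}

The full proof is in Appendix \ref{app:sym}. Write $\Phi=\Phi_t^\circ$, and let $\bZ$
be $\bF_{0:t}$ minus its signal part. By \eqref{eq:outlier}, the eigenvector
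equation has the same form as the later AMP equations, and together they read
\[
\bZ\approx\bW\bU-\bU R(\Phi)^\top,\qquad \bU=\bar\bU+\bZ\Phi^\top.
\]
The second equation defines the residual $\bar\bU$. Its first block is a function
of $\bU_*$, and by Stein's lemma each later block is asymptotically orthogonal to
the earlier blocks of $\bZ$. Lemma \ref{lem:haar} therefore makes $\bO\bar\bU$
Gaussian and independent of $\blambda$.

After multiplication by $\bO$, the two equations decouple across rows. Solving
them shows that row $i$ of $\bO\bZ$ is approximately $q(\lambda_i,\Phi)$ times row
$i$ of $\bO\bar\bU$, where
\[
q(\lambda,z)=\frac{\lambda-R(z)}{1-z(\lambda-R(z))}.
\]
The definition of $R$ says exactly that $\EE\,q(\Lambda,z)=0$. So $\bO\bZ$ is
asymptotically orthogonal to $\bO\bar\bU$, and Lemma \ref{lem:haar} makes
$\bZ=\bO^\top(\bO\bZ)$ Gaussian. Its covariance is read off from
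$\EE[q(\Lambda,z)q(\Lambda,w)]$.

\section{Conclusion}

A spectral initialization changes the AMP formulas for orthogonally invariant
noise by one diagonal block in the Jacobian matrix. With that block included, the
initialization and the later iterates are analyzed by the same step. This step
requires only that a certain linear system be invertible on the spectrum of the
noise, which holds whenever the outliers are separated from that spectrum.

\appendix

\section{Spectral initialization for the rectangular spiked model}\label{app:rec}

Let $\gamma=m/n\le1$ be fixed, and consider
\[
\bX=\frac1{\sqrt{mn}}\bU_*S'\bV_*^\top+\bW\in\RR^{m\times n},\qquad
\bW=\bO^\top\bm\Lambda\bQ.
\]
Here $\bm\Lambda\in\RR^{m\times n}$ has diagonal $\blambda\in[0,\infty)^m$ and is zero
elsewhere, $\bU_*^\top\bU_*=m\,\Id$, and $\bV_*^\top\bV_*=n\,\Id$. For $\zeta$ above the
support of the limit law $\Lambda$ of $\blambda$, put
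\[
\varphi(\zeta)=\EE\Big[\frac{\zeta}{\zeta^2-\Lambda^2}\Big],\qquad
\bar\varphi(\zeta)=\gamma\varphi(\zeta)+\frac{1-\gamma}{\zeta},\qquad
D=\varphi\bar\varphi.
\]

\begin{assumption}\label{as:rec}
The matrices $\bO,\bQ$ are Haar-distributed, and $\bO$, $\bQ$,
$(\blambda,\bU_*,\bV_*)$ are independent. We have $\bU_*\toW U_*$ and $\bV_*\toW V_*$.
The empirical law of $\blambda$ converges weakly to that of a compactly supported
$\Lambda$, and $\max(\blambda)$ converges to the top $\lambda_+$ of its support. The
values $\theta_1,\ldots,\theta_{K'}>0$ are fixed and distinct, and
$\theta_k^{-2}<D(\lambda_+)$ for $k\le K$.
\end{assumption}

\subsection{Preliminaries on sample singular vectors and the rectangular
$R$-transform}

\paragraph{Sample singular vectors.}
Match the $\theta_k$ in order with the largest singular values $\lambda_k(\bX)$. Let
the columns $\bff^k,\bg^k$ of $\bF_\pca,\bG_\pca$ be the singular pairs for $k\le K$,
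with norms $\sqrt m,\sqrt n$. Thus
\begin{equation}\label{eq:singular}
\bX\bg^k=\gamma^{-1/2}\lambda_k(\bX)\,\bff^k,\qquad
\bX^\top\bff^k=\gamma^{1/2}\lambda_k(\bX)\,\bg^k.
\end{equation}
Denote the columns of $\bU_*,\bV_*$ by $\bu_*^j,\bv_*^j$, and choose the sign of each
pair so that $\langle\bff^k,\bu_*^k\rangle\ge0$.

\begin{theorem}[{\cite[Theorems 2.8 and 2.9]{BGN12}}]\label{thm:bgnrec}
Under Assumption \ref{as:rec}, for $k\le K$ we have
$\lambda_k(\bX)\to\lambda_{\pca,k}=D^{-1}(\theta_k^{-2})$ and
\[
\langle\bff^k,\bu_*^k\rangle^2\to\mu_{\pca,k}^2=
\frac{-2\varphi(\lambda_{\pca,k})}{\theta_k^2D'(\lambda_{\pca,k})},\qquad
\langle\bg^k,\bv_*^k\rangle^2\to\nu_{\pca,k}^2=
\frac{-2\bar\varphi(\lambda_{\pca,k})}{\theta_k^2D'(\lambda_{\pca,k})}.
\]
For $j\ne k$, both $\langle\bff^k,\bu_*^j\rangle$ and $\langle\bg^k,\bv_*^j\rangle$
tend to $0$.
\end{theorem}

Expanding $(\bff^k)^\top\bX\bg^k$ gives
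$\lambda_k(\bX)\le\theta_k\langle\bff^k,\bu_*^k\rangle\langle\bg^k,\bv_*^k\rangle
+\|\bW\|+o(1)$. Since $\lambda_{\pca,k}>\lambda_+$, the overlap
$\langle\bg^k,\bv_*^k\rangle$ is also eventually positive. Let
$\mu_\pca,\nu_\pca\in\RR^{K\times K'}$ be the diagonal matrices of the positive roots
$\mu_{\pca,k},\nu_{\pca,k}$.

\paragraph{Rectangular $R$-transform.}
For $0<z<D(\lambda_+)$ and $\zeta=D^{-1}(z)$, the rectangular $R$-transform is given
by
\begin{equation}\label{eq:Rrec}
\zeta\varphi(\zeta)=1+R(z),\quad\text{so that}\quad
\zeta\bar\varphi(\zeta)=1+\gamma R(z),\qquad
z\zeta^2=(1+R(z))(1+\gamma R(z)).
\end{equation}
The last equation, with $R\ge0$, is the definition used in \cite{BGN12,ZWF}. The
function $R$ is real-analytic on $(0,D(\lambda_+))$ and extends analytically across
$0$, where $R(z)=\sum_{j\ge1}\kappa_{2j}z^j$ with $\kappa_{2j}$ the rectangular free
cumulants \cite{BG09}. Put $R_1(z)=R(z)/z$. The discs forming $\cU$ are now
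centered at $0,\theta_1^{-2},\ldots,\theta_K^{-2}$. Let $S_u,S_v$ be the $K\times K$
diagonal matrices with entries
\begin{equation}\label{eq:thetauv}
\theta_{u,k}=\frac{\sqrt\gamma\,\lambda_{\pca,k}}{1+\gamma R(\theta_k^{-2})},\qquad
\theta_{v,k}=\frac{\lambda_{\pca,k}}{\sqrt\gamma\,(1+R(\theta_k^{-2}))}.
\end{equation}
By \eqref{eq:Rrec}, we have $S_uS_v=S^2$ and
$\mu_{\pca,k}^2/\nu_{\pca,k}^2=(\varphi/\bar\varphi)(\lambda_{\pca,k})
=\theta_{u,k}/(\gamma\theta_{v,k})$. Hence
\begin{equation}\label{eq:munu}
\nu_\pca=\gamma^{1/2}S_u^{-1}\mu_\pca S',\qquad
\mu_\pca=\gamma^{-1/2}S_v^{-1}\nu_\pca S'.
\end{equation}

\subsection{AMP algorithm}

With the indexing of \cite{ZWF}, the algorithm starts from $\bF_0=\bF_\pca$,
$\bG_0=\bG_1=\bG_\pca$, $\bU_0=\bU_1=\bF_\pca S_u^{-1}$, and $\bV_0=\bG_\pca S_v^{-1}$.
For $t\ge1$ it computes
\begin{align*}
\bV_t&=v_t(\bG_1,\ldots,\bG_t),&
\bF_t&=\bX\bV_t-\sum_{s=0}^t\bU_sa_{ts}^\top,\\
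\bU_{t+1}&=u_{t+1}(\bF_0,\ldots,\bF_t),&
\bG_{t+1}&=\bX^\top\bU_{t+1}-\sum_{s=0}^t\bV_sb_{t+1,s}^\top.
\end{align*}
We set $u_1(F_0)=S_u^{-1}F_0$ and $v_0(G_0)=S_v^{-1}G_0$.

\paragraph{Debiasing coefficients.}
Let $\phi_t$ and $\psi_t$ collect the row averages of $\partial_su_r$ for $s<r$ and of
$\partial_sv_r$ for $s\le r$. In particular, the only non-zero block in row $0$ or
column $0$ of $\psi_t$ is $\psi_t[0,0]=S_v^{-1}$. Set
$\phi_t^\circ=\phi_t+\diag(S_u^{-1},0,\ldots,0)$ and
\[
a_{ts}=\big(\psi_tR_1(\phi_t^\circ\psi_t)\big)[t,s],\qquad
b_{ts}=\gamma\big(\phi_t^\circ R_1(\psi_t\phi_t^\circ)\big)[t,s].
\]
Both $\phi_t^\circ\psi_t$ and $\psi_t\phi_t^\circ$ are block-lower-triangular, with
diagonal $(S^{-2},0,\ldots,0)$.

\paragraph{State evolution.}
The limit laws are $F_s=\mu_sU_*+Y_s$ and $G_s=\nu_sV_*+Z_s$, where
$Y_{0:t}\sim\cN(0,\Sigma_t)$ is independent of $U_*$ and $Z_{0:t}\sim\cN(0,\Omega_t)$ is
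independent of $V_*$. We set $U_0=S_u^{-1}F_0$, and obtain the other $U_s,V_s$ by
applying $u_s,v_s$. Start from $\mu_0=\mu_\pca$, $\nu_0=\nu_\pca$,
$\Sigma_0=\Id-\mu_0\mu_0^\top$, and $\Omega_0=\Id-\nu_0\nu_0^\top$. Let
$\Delta_t,\Gamma_t$ be the second moment matrices of $U_{0:t},V_{0:t}$, and let
$\Phi_t,\Phi_t^\circ,\Psi_t$ be the expected Jacobian matrices. With
$J=\Phi_t^\circ\Psi_t$ and $J'=\Psi_t\Phi_t^\circ$, define for $t\ge1$, in this order,
\begin{align}
\nu_t&=\gamma^{1/2}\EE[U_tU_*^\top]S',&
\Omega_t&=\gamma(\nabla R)_J[\Delta_t]
+\gamma\,\Phi_t^\circ(\nabla R_1)_{J'}[\Gamma_t]\Phi_t^{\circ\top},\label{eq:Omegarec}\\
\mu_t&=\gamma^{-1/2}\EE[V_tV_*^\top]S',&
\Sigma_t&=(\nabla R)_{J'}[\Gamma_t]+\Psi_t(\nabla R_1)_J[\Delta_t]\Psi_t^\top.
\label{eq:Sigmarec}
\end{align}
For $t\ge1$ the last block column of $\phi_t^\circ$ and of $\Phi_t^\circ$ is zero. So by
\eqref{eq:intertwine}, neither $b_{ts}$ nor $\Omega_t$ depends on $v_t$, and the
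definitions are not circular.

\begin{theorem}\label{thm:rec}
Suppose Assumption \ref{as:rec} holds, and that all $u_t$ and $v_t$ satisfy
Assumption \ref{as:u} under the above laws. Then $\Sigma_t$ and $\Omega_t$ are
positive semidefinite and extend $\Sigma_{t-1}$ and $\Omega_{t-1}$. For every
$T\ge1$, almost surely,
\[
(\bU_*,\bU_{0:T+1},\bF_{0:T})\toW(U_*,U_{0:T+1},F_{0:T}),\qquad
(\bV_*,\bV_{0:T},\bG_{0:T})\toW(V_*,V_{0:T},G_{0:T}).
\]
\end{theorem}

\begin{proposition}\label{prop:rec}
Suppose also that $\sum_j\kappa_{2j}z^j$ has radius of convergence greater than
$\|S^{-2}\|$, as is implied by \cite[Assumption B.2(c)]{ZWF}. Let
$\tilde\kappa_{2s}=\sum_{j\ge0}\kappa_{2(s+j)}S^{-2j}$ and
$\hat\kappa_{2s}=\sum_{j\ge0}(j+1)\kappa_{2(s+j)}S^{-2j}$. Form
$\Delta_t^{(j)},\Gamma_t^{(j)}$ as in Proposition \ref{prop:sym}, with the index
$2(j+1)$ in place of $j+2$. Then for $t\ge1$,
\[
a_{ts}=\sum_{j\ge0}\big(\psi_t(\phi_t\psi_t)^j\big)[t,s]\,\kappa_{2(j+1)},\qquad
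b_{ts}=\gamma\sum_{j\ge0}\big(\phi_t(\psi_t\phi_t)^j\big)[t,s]\,\kappa_{2(j+1)},
\]
with $\tilde\kappa$ in place of $\kappa$ when $s=0$, and
\begin{align*}
\Sigma_t&=\sum_{i,j\ge0}(\Psi_t\Phi_t)^i
\big(\Gamma_t^{(i+j)}+\Psi_t\Delta_t^{(i+j+1)}\Psi_t^\top\big)(\Phi_t^\top\Psi_t^\top)^j,\\
\Omega_t&=\gamma\sum_{i,j\ge0}(\Phi_t\Psi_t)^i
\big(\Delta_t^{(i+j)}+\Phi_t\Gamma_t^{(i+j+1)}\Phi_t^\top\big)(\Psi_t^\top\Phi_t^\top)^j.
\end{align*}
The last formula holds outside block row and column $0$. These repeat block row
and column $1$, because $\bG_0=\bG_1$.
\end{proposition}

\begin{remark}
This recovers \cite[Theorem B.3]{ZWF}, with three corrections to the formulas
printed in the arXiv version. There the series for $a_{ts}$ has $\phi\phi$ in place
of $\phi\psi$, and the series for $\Omega_t$ lacks the factor $\gamma$. Both appear
correctly in the proof given there. Also, the series for $\Omega_t$ is not
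restricted there to blocks with positive indices. In block $[0,0]$ it would omit
the term $\gamma R_1'(S^{-2})S^{-4}$ of \eqref{eq:Omegarec}.
\end{remark}

\section{Proof for symmetric square matrices}\label{app:sym}

\subsection{Two scalar identities}

Fix a compact interval $I$ that contains $[\lambda_-,\lambda_+]$ in its interior and
contains no $\lambda_{\pca,k}$. The function $1-z(\lambda-R(z))$ equals $1$ at $z=0$.
By \eqref{eq:outlier}, it equals $(\lambda_{\pca,k}-\lambda)/\theta_k$ at
$z=1/\theta_k$. After shrinking $\cU$, it therefore has no zero on $I\times\cU$, and
we may define there
\begin{equation}\label{eq:pq}
p(\lambda,z)=\frac1{1-z(\lambda-R(z))},\qquad q(\lambda,z)=(\lambda-R(z))\,p(\lambda,z).
\end{equation}
Then $p=1+zq$. For a function $f(\lambda,z)$, write
$\kr f(z,w)=\EE[f(\Lambda,z)f(\Lambda,w)]$. By Fubini's theorem,
$\EE[f(\Lambda,A)Mf(\Lambda,A)^\top]=\kr f_A[M]$.

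\begin{lemma}\label{lem:sym}
We have $\EE\,q(\Lambda,z)=0$ on $\cU$, and $\kr q=\nabla R\cdot\kr p$ on $\cU^2$.
\end{lemma}
\begin{proof}
For real $z\ne0$ in $\cU$, we have $p(\lambda,z)=z^{-1}(G^{-1}(z)-\lambda)^{-1}$, so
$\EE\,p(\Lambda,z)=1$. The first claim follows from $p=1+zq$ and analytic
continuation. Next, suppressing the argument $\lambda$,
\[
q(z)p(w)-p(z)q(w)=(R(w)-R(z))\,p(z)p(w).
\]
By $p=1+zq$ and the first claim, the left side has expectation $(w-z)\kr q$. Divide
by $w-z$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Let $\cF=\sigma(\blambda,\bU_*)$. Define $\bZ_s=\bF_s-\bU_*\mu_s^\top$, and define the
residuals
\[
\bar\bU_0=\bU_0-\bZ_0S^{-1}=\bU_*\mu_0^\top S^{-1},\qquad
\bar\bU_s=\bU_s-\sum_{r<s}\bZ_r\Phi_s[s,r]^\top\quad(s\ge1).
\]
Put $\bXi_s=\bO\bar\bU_s$ and $\tilde\bZ_s=\bO\bZ_s$. We show by induction on $t\ge0$:
\begin{enumerate}[label=(\alph*)]
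\item The list $\bXi_0=\bO\bar\bU_0$, $\bZ_0=\bO^\top\tilde\bZ_0$, \ldots,
$\bXi_t=\bO\bar\bU_t$, $\bZ_t=\bO^\top\tilde\bZ_t$ is admissible.
\item $\Sigma_t$ is positive semidefinite and extends $\Sigma_{t-1}$, and
$(\bU_*,\bZ_{0:t})\toW(U_*,Z_{0:t})$, where $Z_{0:t}\sim\cN(0,\Sigma_t)$ is
independent of $U_*$.
\end{enumerate}
The theorem follows from (b) and Lemma \ref{lem:w2}(a), since $\bU_{0:t+1}$ and
$\bF_{0:t}$ are row-wise Lipschitz functions of $(\bU_*,\bZ_{0:t})$.

Fix $t\ge0$, and if $t\ge1$ assume (a) and (b) for $t-1$. Drop the subscript $0{:}t$,
and write $\Phi=\Phi_t^\circ$ and $B=R(\Phi)$. For $t=0$ we take $\Phi=S^{-1}$ and
$\Delta_0=S^{-2}$. The definition of the residuals says that
\begin{equation}\label{eq:resid}
\bU=\bar\bU+\bZ\Phi^\top.
\end{equation}

\paragraph{Step 1: Multiplication by $\bO$.}
We claim that
\begin{equation}\label{eq:limits}
n^{-1}\bU^\top\bU\to\Delta_t,\qquad n^{-1}\bU^\top\bU_*S'\to\mu,\qquad
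\phi_t^\circ\to\Phi,\qquad n^{-1}\bar\bU^\top\bar\bU\to C
\end{equation}
for some deterministic $C$, and that $\bXi_t=\bO\bar\bU_t$ may be appended to the
list. For $t=0$, the limits follow from the normalizations and Theorem
\ref{thm:bgn}, using $S^{-1}\mu_\pca S'=\mu_\pca$. The input $\bar\bU_0$ is
$\cF$-measurable, so the one-product list is admissible.

For $t\ge1$, both $\bU$ and $\bar\bU$ are row-wise Lipschitz functions of
$(\bU_*,\bZ_{0:t-1})$. This gives (A1). With (b), it gives the three limits of inner
products in \eqref{eq:limits}, and hence (A2). The Jacobians are bounded and
continuous almost everywhere under the limit law, so $\phi_t^\circ\to\Phi$.
Condition (A3) is Stein's identity, Lemma \ref{lem:stein}:
\[
n^{-1}\bar\bU_t^\top\bZ_{0:t-1}\to
\EE[U_tZ_{0:t-1}^\top]-\big(\Phi[t,0],\ldots,\Phi[t,t-1]\big)\Sigma_{t-1}=0.
\]
In both cases, Lemmas \ref{lem:haar} and \ref{lem:w2} now give
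\begin{equation}\label{eq:xi}
(\blambda,\bXi)\toW(\Lambda,\xi),\qquad \xi\sim\cN(0,C)\text{ independent of }\Lambda.
\end{equation}

\paragraph{Step 2: The linear system.}
The matrix $B$ is block-lower-triangular with $B[0,0]=R(S^{-1})$. By
\eqref{eq:limits}, $b_{rs}\to B[r,s]$ for $1\le r\le t$. By Theorem \ref{thm:bgn} and
\eqref{eq:outlier},
\[
\bX\bU_0\approx\bU_0\big(S+R(S^{-1})\big)=\bF_0+\bU_0B[0,0]^\top.
\]
Together with \eqref{eq:amp}, this shows $\bF\approx\bX\bU-\bU B^\top$, including in
block $0$. Since $\bX\bU\approx\bU_*\mu^\top+\bW\bU$ by \eqref{eq:limits}, we obtain
\[
\bZ\approx\bW\bU-\bU B^\top.
\]
Multiply this and \eqref{eq:resid} by $\bO$. The rows $\tilde u_i,\tilde z_i,\xi_i$ of
$\bO\bU,\tilde\bZ,\bXi$ then satisfy
\[
\tilde z_i=(\lambda_i-B)\tilde u_i+\varepsilon_i,\qquad
\tilde u_i=\xi_i+\Phi\tilde z_i,\qquad n^{-1}\sum_i\|\varepsilon_i\|^2\to0.
\]
Thus $(\Id-\Phi(\lambda_i-B))\tilde u_i=\xi_i+\Phi\varepsilon_i$. For large $n$ all
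$\lambda_i$ lie in $I$. The matrix on the left then has inverse $p(\lambda_i,\Phi)$,
which is continuous and bounded as a function of $\lambda_i\in I$. Hence, uniformly
in $i$,
\begin{equation}\label{eq:solution}
\tilde u_i=p(\lambda_i,\Phi)\,\xi_i+O(\|\varepsilon_i\|),\qquad
\tilde z_i=q(\lambda_i,\Phi)\,\xi_i+O(\|\varepsilon_i\|).
\end{equation}

\paragraph{Step 3: Multiplication by $\bO^\top$.}
Since $\bO$ preserves inner products, \eqref{eq:xi} and \eqref{eq:solution} give
$\Delta_t=\lim n^{-1}\bU^\top\bU=\kr p_\Phi[C]$. With Lemma \ref{lem:sym}, they also
give
\begin{align}
n^{-1}\tilde\bZ^\top\bXi&\to\EE[q(\Lambda,\Phi)]\,C=0,\label{eq:orth}\\
n^{-1}\tilde\bZ^\top\tilde\bZ&\to\kr q_\Phi[C]
=(\nabla R)_\Phi\big[\kr p_\Phi[C]\big]=(\nabla R)_\Phi[\Delta_t].\label{eq:cov}
\end{align}
For $t\ge1$ the last limit is $\Sigma_t$ by definition. For $t=0$ it is also
$\Sigma_0$, because $n^{-1}\bZ_0^\top\bZ_0\to\Id-\mu_0\mu_0^\top$ by Theorem
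\ref{thm:bgn}. As the limit of $n^{-1}\bZ^\top\bZ$, the matrix $\Sigma_t$ is positive
semidefinite and extends $\Sigma_{t-1}$.

Now append $\bZ_t=\bO^\top\tilde\bZ_t$ to the list. By \eqref{eq:solution}, its input
is approximately a linear function of the outputs $\bXi_0,\ldots,\bXi_t$, with
bounded $\cF$-measurable coefficients. (To define these for every $n$, replace
$\lambda_i$ by the nearest point of $I$.) This is (A1), while \eqref{eq:cov} is (A2)
and \eqref{eq:orth} is (A3). So (a) holds for $t$, and Lemmas \ref{lem:haar} and
\ref{lem:w2} give (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sym}]
By \eqref{eq:large}, the series $\sum_j\kappa_{j+1}z^j$ has radius of convergence at
least $\|S^{-1}\|/\iota>\|S^{-1}\|$. Its sum agrees with $R$ near $0$, and so also
near each $1/\theta_k$, by analytic continuation along the real line. The block
$\Delta_t[0,0]=S^{-2}$ is diagonal. Apply Lemma \ref{lem:series} with $f=R$,
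$N_0=S^{-1}$, and $L=\phi_t$ or $\Phi_t$.
\end{proof}

\section{Proof for rectangular matrices}

The argument is the same, with a $2\times2$ block system in place of a single
equation.

\subsection{Scalar identities}

Let $I\subset[0,\infty)$ be a compact interval $[0,\lambda_++\epsilon]$ that contains
no $\lambda_{\pca,k}$, where $\epsilon>0$. Put
\[
\delta(\lambda,z)=(1+R(z))(1+\gamma R(z))-\lambda^2z.
\]
This equals $1$ at $z=0$ and $\theta_k^{-2}(\lambda_{\pca,k}^2-\lambda^2)$ at
$z=\theta_k^{-2}$. So we may assume that it has no zero on $I\times\cU$. Define
\[
\rho=\frac\lambda\delta,\qquad p=\frac{1+\gamma R}\delta,\qquad
\bar p=\frac{1+R}\delta,\qquad q=\lambda\rho-R_1p,\qquad
\bar q=\lambda\rho-\gamma R_1\bar p.
\]
Then $p=1+zq$ and $\bar p=1+z\bar q$. Let $\bar\Lambda$ equal $\Lambda$ with
probability $\gamma$, and $0$ otherwise. We compute $\kr p$, $\kr q$, and
$e=\kr\rho$ with $\Lambda$, and $\kr{\bar p}$, $\kr{\bar q}$ with $\bar\Lambda$. Since
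$\rho(0,z)=0$, computing $\kr\rho$ with $\bar\Lambda$ gives $\gamma e$.

\begin{lemma}\label{lem:rec}
We have $\EE\,q(\Lambda,z)=\EE\,\bar q(\bar\Lambda,z)=0$, and
\begin{align*}
\kr q&=\gamma e\,\nabla R+\kr p\,\nabla R_1,&
e&=\kr p\,\nabla R+\gamma zw\,e\,\nabla R_1,\\
\kr{\bar q}&=\gamma e\,\nabla R+\gamma\kr{\bar p}\,\nabla R_1,&
e&=\kr{\bar p}\,\nabla R+zw\,e\,\nabla R_1.
\end{align*}
\end{lemma}
\begin{proof}
For $z>0$ in $\cU$ and $\zeta=D^{-1}(z)$, we have $\delta=z(\zeta^2-\lambda^2)$. By
\eqref{eq:Rrec},
\[
\EE\,p(\Lambda,z)=\frac{(1+\gamma R)\varphi(\zeta)}{z\zeta}=1,\qquad
\EE\,\bar p(\bar\Lambda,z)=\frac{(1+R)\bar\varphi(\zeta)}{z\zeta}=1.
\]
This gives the first claim, by analytic continuation. Next, since
$\lambda p=(1+\gamma R)\rho$,
\[
q(z)p(w)=(1+\gamma R(w))\rho(z)\rho(w)-R_1(z)p(z)p(w).
\]
Take expectations and use $p(w)=1+wq(w)$. Doing the same for $\bar q(z)\bar p(w)$, we
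get
\[
w\kr q=(1+\gamma R(w))e-R_1(z)\kr p,\qquad
w\kr{\bar q}=\gamma(1+R(w))e-\gamma R_1(z)\kr{\bar p}.
\]
The bracketed functions and $e$ are symmetric in $(z,w)$. From each equation,
subtract its version with $z$ and $w$ exchanged, and divide by $w-z$. This gives
the identities on the left. Multiplying by $z$ before doing so gives the
identities on the right, since $zR(w)-wR(z)=zw(R_1(w)-R_1(z))$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Let $\cF=\sigma(\blambda,\bU_*,\bV_*)$, $\bY_s=\bF_s-\bU_*\mu_s^\top$, and
$\bZ_s=\bG_s-\bV_*\nu_s^\top$. At stage $t$, drop the subscript $0{:}t$ and write
$\Phi=\Phi_t^\circ$, $\Psi=\Psi_t$, $A=\Psi R_1(J)$, and $B=\gamma\Phi R_1(J')$. Define
the residuals by
\[
\bU=\bar\bU+\bY\Phi^\top,\qquad\bV=\bar\bV+\bZ\Psi^\top.
\]
The blocks $\bar\bU_0=\bU_*\mu_0^\top S_u^{-1}$ and $\bar\bV_0=\bV_*\nu_0^\top S_v^{-1}$
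are $\cF$-measurable. Put $\bXi=\bO\bar\bU$, $\bXi'=\bQ\bar\bV$, $\tilde\bY=\bO\bY$, and
$\tilde\bZ=\bQ\bZ$.

\paragraph{The linear system.}
Suppose for now that the following two conditions hold.
\begin{enumerate}[label=(\roman*)]
\item The empirical versions of $\Delta_t,\Gamma_t,\mu,\nu,\Phi,\Psi$ converge to
these matrices.
\item $\bXi$ and $\bXi'$ are outputs in an admissible list, whose corresponding
inputs have limiting inner products $C$ and $C'$.
\end{enumerate}
The only non-zero block in row $0$ of $A$ is $A[0,0]=S_v^{-1}R_1(S^{-2})$. The only
non-zero blocks in rows $0$ and $1$ of $B$ are
$B[0,0]=B[1,0]=\gamma S_u^{-1}R_1(S^{-2})$. So by \eqref{eq:singular},
\eqref{eq:thetauv}, and $S_uS_v=S^2$,
\begin{align*}
\bX\bV_0-\bU_0A[0,0]^\top&\approx\bF_\pca\big(\Id+R(S^{-2})-R(S^{-2})\big)=\bF_0,\\
\bX^\top\bU_0-\bV_0B[0,0]^\top&\approx
\bG_\pca\big(\Id+\gamma R(S^{-2})-\gamma R(S^{-2})\big)=\bG_0.
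\end{align*}
The second line also serves for $\bG_1$. The remaining blocks come from the
algorithm, and subtracting the signal parts gives
\[
\bY\approx\bW\bV-\bU A^\top,\qquad\bZ\approx\bW^\top\bU-\bV B^\top.
\]
Multiply these by $\bO$ and $\bQ$. For $m<i\le n$, set $\lambda_i=0$ and pad
$\bO\bU,\tilde\bY,\bXi$ with zero rows. Up to errors in the first two equations that
vanish in mean square, the $i$th rows of $\bO\bU,\bQ\bV,\tilde\bY,\tilde\bZ,\bXi,\bXi'$
satisfy, with $\lambda=\lambda_i$,
\[
\tilde y=\lambda\tilde v-A\tilde u,\qquad \tilde z=\lambda\tilde u-B\tilde v,\qquad
\tilde u=\xi+\Phi\tilde y,\qquad \tilde v=\xi'+\Psi\tilde z.
\]
Since $\Phi A=R(J)$ and $\Psi B=\gamma R(J')$, eliminating $\tilde y$ and $\tilde z$
leaves
\[
(\Id+R(J))\tilde u-\lambda\Phi\tilde v=\xi,\qquad
(\Id+\gamma R(J'))\tilde v-\lambda\Psi\tilde u=\xi'.
\]
By \eqref{eq:intertwine}, $\Phi f(J')=f(J)\Phi$ and $\Psi f(J)=f(J')\Psi$. Substitution
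then verifies the solution, in which we suppress the argument $\lambda$:
\begin{equation}\label{eq:solrec}
\begin{aligned}
\tilde u&=p(J)\xi+\Phi\rho(J')\xi',&\qquad \tilde y&=\Psi q(J)\xi+\rho(J')\xi',\\
\tilde v&=\Psi\rho(J)\xi+\bar p(J')\xi',&\qquad \tilde z&=\rho(J)\xi+\Phi\bar q(J')\xi'.
\end{aligned}
\end{equation}
This solves the square system for every $(\xi,\xi')$, so the system is invertible,
with inverse bounded over $\lambda\in I$. Hence \eqref{eq:solrec} holds for the actual
rows, up to errors that vanish in mean square.

By (ii) and Lemma \ref{lem:haar}, we may take $\bXi$ and $\bXi'$ to be independent
Gaussian matrices, independent of $\blambda$. Apply Lemma \ref{lem:w2} to the first
$m$ rows and to the remaining rows separately. Averages over $i\le m$ converge to
expectations over $\Lambda$, and averages over $i\le n$ to expectations over
$\bar\Lambda$. The padding of $\xi$ has no effect on $\tilde v,\tilde z$, because
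$\rho(0,z)=0$. Thus
\begin{align*}
\Delta_t&=\kr p_J[C]+\Phi\,e_{J'}[C']\,\Phi^\top,&
m^{-1}\tilde\bY^\top\tilde\bY&\to\Psi\kr q_J[C]\Psi^\top+e_{J'}[C'],\\
\Gamma_t&=\gamma\Psi\,e_J[C]\,\Psi^\top+\kr{\bar p}_{J'}[C'],&
n^{-1}\tilde\bZ^\top\tilde\bZ&\to\gamma\,e_J[C]+\Phi\kr{\bar q}_{J'}[C']\Phi^\top.
\end{align*}
Insert the left column into \eqref{eq:Omegarec} and \eqref{eq:Sigmarec}. By
\eqref{eq:intertwine}, this gives
\begin{align*}
\Sigma_t&=\Psi\big(\gamma e\nabla R+\kr p\nabla R_1\big)_J[C]\,\Psi^\top
+\big(\kr{\bar p}\nabla R+zw\,e\nabla R_1\big)_{J'}[C'],\\
\Omega_t&=\gamma\big(\kr p\nabla R+\gamma zw\,e\nabla R_1\big)_J[C]
+\Phi\big(\gamma e\nabla R+\gamma\kr{\bar p}\nabla R_1\big)_{J'}[C']\,\Phi^\top.
\end{align*}
By Lemma \ref{lem:rec}, these are the limits in the right column. Using also the
first claim of that lemma, we conclude that
\begin{equation}\label{eq:recconc}
m^{-1}\tilde\bY^\top\tilde\bY\to\Sigma_t,\quad
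n^{-1}\tilde\bZ^\top\tilde\bZ\to\Omega_t,\quad
m^{-1}\tilde\bY^\top\bXi\to0,\quad n^{-1}\tilde\bZ^\top\bXi'\to0.
\end{equation}
For $t=0$, the first two limits are the initial values $\Sigma_0,\Omega_0$, directly
from Theorem \ref{thm:bgnrec}.

\paragraph{Building the list.}
For $t=0$, condition (i) holds by Theorem \ref{thm:bgnrec} and \eqref{eq:munu}, and the
list $\bO\bar\bU_0,\bQ\bar\bV_0$ is admissible. By \eqref{eq:solrec} and
\eqref{eq:recconc}, we may append $\bZ_0=\bQ^\top\tilde\bZ_0$ and
$\bY_0=\bO^\top\tilde\bY_0$. Lemmas \ref{lem:haar} and \ref{lem:w2} give their Gaussian
limits, jointly with $\bV_*$ and $\bU_*$ respectively. For $t\ge1$, we append four
products.
\begin{enumerate}
\item Append $\bO\bar\bU_t$. This is justified as in Step 1 of Appendix \ref{app:sym},
by the limit of $(\bU_*,\bY_{0:t-1})$ and Lemma \ref{lem:stein}. The same argument
gives the limits in (i) that involve $\bU_t$.
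\item Temporarily replace $v_t$ by $0$. This makes $\bV_t,\bar\bV_t,\bF_t,\bY_t$ zero,
and does not change $\bZ_{0:t}$ or $\Omega_t$. Conditions (i) and (ii) now hold, so
\eqref{eq:solrec} and \eqref{eq:recconc} give (A1)--(A3) for
$\bZ_t=\bQ^\top\tilde\bZ_t$. Append it. Lemmas \ref{lem:haar} and \ref{lem:w2} give
$(\bV_*,\bZ_{0:t})\toW(V_*,Z_{0:t})$.
\item Restore $v_t$, and append $\bQ\bar\bV_t$ as in item 1, using this last limit.
\item Conditions (i) and (ii) now hold for the true $v_t$. As in item 2, append
$\bY_t=\bO^\top\tilde\bY_t$ and obtain $(\bU_*,\bY_{0:t})\toW(U_*,Y_{0:t})$.
\end{enumerate}
The matrices $\Sigma_t$ and $\Omega_t$ are positive semidefinite and nested by
\eqref{eq:recconc}. Lemma \ref{lem:w2}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rec}]
As in Proposition \ref{prop:sym}, the series represents $R$ on $\cU$. With
$N=\diag(S^{-2},0,\ldots,0)$, we have $J=\Phi_t\Psi_t+N$ and $J'=\Psi_t\Phi_t+N$, and
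likewise for the empirical matrices. The blocks $\Delta_t[0,0]=S_u^{-2}$ and
$\Gamma_t[0,0]=S_v^{-2}$ are diagonal. Apply Lemma \ref{lem:series} to $f=R$ and
$f=R_1$. The remaining outer factors $\phi_t^\circ$ and $\Phi_t^\circ$ differ from
$\phi_t$ and $\Phi_t$ only in block row $0$. Finally, $\bZ_0=\bZ_1$ by \eqref{eq:munu},
so the last claim follows from \eqref{eq:recconc}.
\end{proof}

\section{Proof for adaptive Haar multiplication}\label{app:haar}

\begin{proof}[Proof of Lemma \ref{lem:haar}]
We first reduce to the case where every $C_{\bH}$ is the identity. Condition (A3)
holds also for $i>j$, since $\bH_i=\bH_j^\top$ implies
$\langle\by_i,\bx_j\rangle=\langle\bx_i,\by_j\rangle$. Apply Gram--Schmidt to the inputs
of each symbol, in order, using their limiting inner products. Discard every
residual whose limiting norm is zero, as it is $\approx0$. Each retained input is a
fixed linear combination of original inputs that come no later. Each original
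output is $\approx$ a fixed linear combination of retained outputs that come no
later. Hence the retained list is admissible, and its inputs are asymptotically
orthonormal. The conclusion for this list gives the conclusion for the original
one, by taking the same linear combinations.

Now assume $C_{\bH}=\Id$. We recursively build an exactly orthonormal version
$\by_j'=\bH_j\bx_j'$ of the list. Let $d$ be the dimension of $\bH_j$, and let $\bA_j$
have as columns the vectors
\[
\{\bx_i':i<j,\ \bH_i=\bH_j\}\cup\{\by_i':i<j,\ \bH_i=\bH_j^\top\}.
\]
These are the vectors on which $\bH_j$ has already been evaluated. Let $\bx_j'$ be the
component of $h_j(\by_1',\ldots,\by_{j-1}')$ orthogonal to $\bA_j$, rescaled to length
$\sqrt d$. If this component is zero, choose any vector of that length orthogonal
to $\bA_j$, measurably. By induction, $\bA_j^\top\bA_j=d\,\Id$.

Suppose $\bx_i'\approx\bx_i$, and hence $\by_i'\approx\by_i$, for all $i<j$. By (A1),
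$h_j(\by_1',\ldots,\by_{j-1}')\approx\bx_j$. By (A2) and (A3), this vector is
asymptotically normalized and orthogonal to $\bA_j$. Therefore
$\bx_j'\approx\bx_j$ and $\by_j'\approx\by_j$.

Let $\cF_{j-1}$ be generated by $\cF$, by $\by_1',\ldots,\by_{j-1}'$, and by the auxiliary
variables introduced below at earlier steps. Then $\bx_j'$, $\bA_j$, and $\bH_j\bA_j$
are $\cF_{j-1}$-measurable. Replacing $\bH_j$ by its composition with an orthogonal
map that fixes the columns of $\bA_j$ leaves $\by_1',\ldots,\by_{j-1}'$ unchanged. By
invariance of Haar measure, given $\cF_{j-1}$, the vector $\by_j'$ is therefore
uniform on the sphere of radius $\sqrt d$ orthogonal to $\bH_j\bA_j$.

Let $\ell$ be the number of columns of $\bA_j$. Take new independent variables
$\chi_j\sim\chi_{d-\ell}$ and $\eta_j\sim\cN(0,\Id_\ell)$, and set
\[
\bg_j=d^{-1/2}\big(\chi_j\by_j'+\bH_j\bA_j\eta_j\big).
\]
Given $\cF_{j-1}$, this vector has law $\cN(0,\Id_d)$, and it is $\cF_j$-measurable. So
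the $\bg_j$ are standard Gaussian vectors, independent of each other and of $\cF$.
Chi-squared tail bounds and the Borel--Cantelli lemma give $\chi_j/\sqrt d\to1$ and
$\|\eta_j\|/\sqrt d\to0$. Thus $\bg_j\approx\by_j'\approx\by_j$.
\end{proof}

\section{Auxiliary lemmas}

\begin{lemma}\label{lem:w2}
Suppose $\bE\toW E$.
\begin{enumerate}[label=(\alph*)]
\item If $\bE'\approx\bE$ and $u$ is Lipschitz, then $(\bE',u(\bE'))\toW(E,u(E))$.
\item If $\bG$ is independent of $\bE$ and has i.i.d.\ $\cN(0,C)$ rows, then
$(\bE,\bG)\toW(E,G)$, where $G\sim\cN(0,C)$ is independent of $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), pairing rows shows that the $W_2$-distance between the empirical laws of
$\bE'$ and $\bE$ tends to $0$. Push-forward by a Lipschitz map is $W_2$-continuous.
For (b), it suffices to check weak convergence and convergence of second moments
\cite[Theorem 6.9]{Vil09}. For a bounded Lipschitz $h$, Hoeffding's inequality given
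$\bE$ and the Borel--Cantelli lemma allow us to replace $h(e_i,g_i)$ by
$\EE_G\,h(e_i,G)$ in the row average. The new average tends to $\EE\,h(E,G)$, and
countably many $h$ determine weak convergence. The second moment of $\bG$ converges
by chi-squared tail bounds.
\end{proof}

\begin{lemma}\label{lem:stein}
Let $Z\sim\cN(0,\Sigma)$, with $\Sigma$ possibly singular, be independent of a
square-integrable $E$. Let $h(z,e)$ be Lipschitz. Let $\partial h$ be a bounded Borel
function that, for each $e$, equals the Jacobian of $h$ in $z$ for a.e.\ $z$. If
$(Z,E)$ is almost surely a continuity point of $\partial h$, then
$\EE[h(Z,E)Z^\top]=\EE[\partial h(Z,E)]\,\Sigma$.
\end{lemma}
\begin{proof}
Let $Z_\epsilon=Z+\epsilon G$ for an independent standard Gaussian $G$. Integration
by parts, conditionally on $E$, gives
$\EE[h(Z_\epsilon,E)Z_\epsilon^\top]=\EE[\partial h(Z_\epsilon,E)](\Sigma+\epsilon^2\Id)$.
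Let $\epsilon\to0$ and use dominated convergence.
\end{proof}

\begin{lemma}\label{lem:series}
Let $L$ be strictly block-lower-triangular, and let $N=\diag(N_0,0,\ldots,0)$ with
$N_0$ diagonal. Let $f(z)=\sum_jc_jz^j$ have radius of convergence greater than
$\|N_0\|$, and put $\tilde c_j=\sum_{a\ge0}c_{j+a}N_0^a$ and
$\hat c_j=\sum_{a\ge0}(a+1)c_{j+a}N_0^a$. Let $M[0,0]$ be diagonal. Then
\[
f(L+N)=\sum_{j\ge0}L^j\diag(\tilde c_j,c_j\Id,\ldots,c_j\Id),\qquad
(\nabla f)_{L+N}[M]=\sum_{i,j\ge0}L^iM_{i+j+1}(L^\top)^j,
\]
where $M_k$ has the blocks $\hat c_kM[0,0]$, $\tilde c_kM[0,s]$, $M[r,0]\tilde c_k$, and
$c_kM[r,s]$ for $r,s\ge1$.
\end{lemma}
\begin{proof}
Since $NL=0$, we have $(L+N)^k=\sum_{j+a=k}L^jN^a$. Substitute this into the series
for $f$ and into $\nabla f=\sum_{k,l}c_{k+l+1}z^kw^l$. The sums converge absolutely, as
$L$ is nilpotent. The first formula follows at once. The second follows with
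$M_k=\sum_{a,b\ge0}c_{k+a+b}N^aMN^b$, which has the stated blocks because $M[0,0]$
commutes with $N_0$.
\end{proof}

\end{document}
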